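\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lax}{/\!\!/}
\newcommand{\CX}{\Cat\lax X}
\newcommand{\PX}{\widehat{X}}
\newcommand{\SX}{\mathsf{s}\widehat{X}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bW}{\mathbf{W}}

\title{Sieves of Chains and Descent in Lax Comma Categories}
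\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lax comma category $\CX$ consists of the small diagrams in a category $X$, with varying shape. We characterize its effective descent morphisms, solving a problem left open by Clementino, Lucatelli Nunes and Prezado. The category $X$ is arbitrary. The criterion consists of effective descent in the category of families of $X$, together with conditions on the sieves determined by the liftings of chains of one, two and three arrows. We also characterize descent and almost descent morphisms. If $X$ has pullbacks, the conditions reduce to the lifting of composable triples and to descent properties of three morphisms of families. In general there is a further obstruction, of Galois type, which we compute for diagrams of transitive $G$-sets.
\end{abstract}

\section*{Introduction}

Let $p:E\to B$ be a morphism of a category $\mathcal{C}$ such that pullbacks along $p$ exist. The change-of-base functor $p^\ast$ has a left adjoint, and the algebras of the induced monad are the \textit{descent data} for $p$ \cite{BR, JT}. Writing $\Des(p)$ for their category, we have a factorization
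\[
\xymatrix{\mathcal{C}/B\ar[r]^-{K^p}\ar[rd]_-{p^\ast} & \Des(p)\ar[d]\\ & \mathcal{C}/E.}
\]
One calls $p$ an \textit{almost descent}, a \textit{descent} or an \textit{effective descent} morphism when $K^p$ is, respectively, faithful, fully faithful or an equivalence. In a topos, the three classes consist of the epimorphisms. In categories of spaces or of categorical structures they differ, and the basic problem is to identify the last one \cite{RT, JST, LeC}.

This paper deals with the \textit{lax comma category} $\CX$, also known as the category of diagrams in $X$ \cite{PT}. Its objects are the functors from small categories to $X$, and its morphisms are triangles filled with a natural transformation. It contains the category $\Fam(X)$ of families of objects of $X$, and it reduces to $\Cat$ when $X$ is terminal.

Descent in lax comma categories was first studied for ordered sets. After partial results by Clementino and Lucatelli Nunes \cite{CLN} and by Clementino and Janelidze \cite{CJ}, the effective descent morphisms of $\Ord\lax X$ were characterized by Clementino and Prezado \cite{CP}, for $X$ a locally complete ordered set. A topological version is studied in \cite{CHP}. For $\CX$, Clementino, Lucatelli Nunes and Prezado \cite{CLP} found a necessary condition: under hypotheses on $X$, the underlying functor of an effective descent morphism is of effective descent in $\Cat$. They left the characterization as an open problem \cite[Section 4]{CLP}.

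We solve this problem for every category $X$ (Theorem \ref{main}). A morphism $p$ of $\CX$ induces morphisms $p_0,p_1,p_2,\ldots$ of $\Fam(X)$, in which $p_n$ is indexed by the chains of $n$ composable arrows. For $X$ with pullbacks, the answer reads as follows (Theorem \ref{mainpb}): \textit{$p$ is of effective descent if and only if its underlying functor is surjective on composable triples, $p_0$ is of effective descent, $p_1$ is of descent and $p_2$ is of almost descent.}

However, $\CX$ may have all pullbacks even though $X$ does not, and then this statement fails. The reason is that a descent datum can have monodromy on its sets of arrows. The general criterion asks the sieves attached to chains of one, two and three arrows to be, respectively, simply connected, connected and non-empty. For diagrams of transitive $G$-sets, the first requirement becomes an arithmetic condition on cycle lengths.

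Two ideas in the proof come from earlier work. The first is to embed diagrams in presheaves. The embedding of $\CX$ in $[X^\op,\Cat]$ was suggested in \cite{CLP}, and its ordered version is used in \cite{CLN, CJ}. An effective descent morphism need not even be sent to an epimorphism by this embedding. We therefore pass to nerves and work over the \textit{image} of the nerve of $p$, which in general is not the nerve of anything. The second idea, from \cite{CJ, CP}, is to get necessary conditions from test objects over a two-element chain, and to express the condition on objects in $\Fam(X)$. We need test objects over chains with up to four elements. The way in which the hypotheses weaken by one step at each stage is familiar from Le Creurer's sufficient conditions for internal categories \cite{LeC} and from the pseudopullback theorem of \cite{LN}.

In Section \ref{problem}, we recall what is known and state the main results. Section \ref{nerves} introduces nerves of diagrams and admissible morphisms of simplicial presheaves. In Section \ref{extension}, we show how to extend diagrams and their morphisms from a subobject of a nerve. Section \ref{data} identifies the descent data and concludes that our conditions are sufficient, while Section \ref{tests} shows that they are necessary. We finish in Section \ref{applications} with categories with pullbacks, extensive categories and transitive $G$-sets.

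\section{The Characterization Problem}\label{problem}

Throughout, $X$ is a locally small category, possibly large. A \textit{diagram} is a pair $\bW=(W,a)$ in which $W$ is a small category and $a:W\to X$ is a functor. A morphism $(g,\alpha):(W,a)\to(B,b)$ of $\CX$ consists of a functor $g:W\to B$ and a natural transformation $\alpha:a\Rightarrow bg$. The diagrams with $W$ discrete form $\Fam(X)$. We write $(W,x)$ for the diagram constant at an object $x$.

An \textit{$n$-chain} of $B$ is a functor $\sigma:[n]\to B$, where $[n]=\{0<\cdots<n\}$. Its vertices are $\sigma_0,\ldots,\sigma_n$, and $B_n$ is the set of $n$-chains. We reserve the notation
\[
p=(f,\gamma):\bE=(E,c)\longrightarrow \bB=(B,b)
\]
for the morphism under study. The functor $f$ and the components of $\gamma$ define morphisms of families
\[
p_n:\big(c(\tau_0)\big)_{\tau\in E_n}\to\big(b(\sigma_0)\big)_{\sigma\in B_n},
\qquad
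p^\sigma:\big(c(\tau_0)\big)_{\tau\in E_n,\ f\tau=\sigma}\to b(\sigma_0),
\]
so that $p_n$ is the coproduct of the $p^\sigma$ with $\sigma\in B_n$. In this notation, the closest known results are the following.

\begin{theo}[\cite{JST}]\label{knownCat}
A functor is of effective descent in $\Cat$ if and only if it is surjective on $3$-chains.
\end{theo}

\begin{theo}[{\cite[Theorem 3.7]{CLP}}]\label{knownCLP}
Assume that $X$ has pullbacks and a strict initial object. If $p$ is of effective descent in $\CX$, then $f$ is of effective descent in $\Cat$.
\end{theo}

\begin{theo}[\cite{CP}]
Let $X$ be a locally complete ordered set. A morphism $p$ of $\Ord\lax X$ is of effective descent in $\Ord\lax X$ if and only if $f$ is surjective on $2$-chains and, in $\Fam(X)$, $p_0$ is of effective descent and $p_1$ is of descent.
\end{theo}

More general preservation results of the kind of Theorem \ref{knownCLP} can be found in \cite{LP}. Our proofs use none of these theorems.

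\subsection{Main results}\label{results}

We identify each object $x$ of $X$ with the presheaf that it represents. For presheaves $P,Q$ over an object $y$, we write $\Hom_y(P,Q)$ for the morphisms over $y$. A \textit{sieve} on $x$ is a subpresheaf $R\subseteq x$ or, equivalently, a full subcategory of $X/x$ closed under precomposition. It is \textit{connected} if this category is connected, hence non-empty. It is \textit{simply connected} if, moreover, every functor $R^\op\to\Set$ that inverts all arrows is isomorphic to a constant functor.

For $\sigma\in B_n$, let $S^\sigma$ be the sieve on $b(\sigma_0)$ generated by the morphisms $\gamma_{\tau_0}$ with $\tau\in E_n$ and $f\tau=\sigma$. For $u:x\to b(\sigma_0)$, we put
\[
R(\sigma,u):=\{v:x'\to x\mid uv\in S^\sigma\}\subseteq x .
\]

\begin{defi}\label{chains}
The $n$-chain $\sigma$ is \textit{inhabited}, \textit{connected} or \textit{simply connected} if, for every $u$, the sieve $R(\sigma,u)$ is, respectively, non-empty, connected or simply connected.

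The chain $\sigma$ is \textit{epic} (respectively, \textit{colimiting}) if, for all morphisms $u:x\to b(\sigma_0)$ and $z\to b(\sigma_n)$ of $X$, the restriction map
\[
\Hom_{b(\sigma_n)}(x,z)\longrightarrow \Hom_{b(\sigma_n)}\big(R(\sigma,u),z\big)
\]
is injective (respectively, bijective). Here $x$ lies over $b(\sigma_n)$ via $b(\sigma_0\to\sigma_n)\,u$.
\end{defi}

Thus $\sigma$ is colimiting when each such $x$ is the colimit of $R(\sigma,u)$ in $X/b(\sigma_n)$.

\begin{theo}[Characterization]\label{main}
Let $p$ be a morphism of $\CX$. Pullbacks along $p$ exist if and only if pullbacks along $p_0$ exist in $\Fam(X)$. In this case, $p$ has the property in the first column of the table if and only if all the other conditions in the same row hold.
\begin{center}
\upshape\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l||l|l|l|l}
$p$ in $\CX$ & $p_0$ in $\Fam(X)$ & every $\sigma\in B_1$ & every $\sigma\in B_2$ & every $\sigma\in B_3$\\ \hline\hline
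almost descent & almost descent & inhabited & & \\ \hline
descent & descent & connected and epic & inhabited & \\ \hline
effective descent & effective descent & simply connected & connected & inhabited\\[-3pt]
 & & and colimiting & and epic &
\end{tabular}
\end{center}
\end{theo}

The proof occupies Sections \ref{nerves} to \ref{tests}. In order to treat the three rows together, we say that a functor \textit{has level} $1$, $2$ or $3$ if it is, respectively, faithful, fully faithful or an equivalence. A morphism $q$ has level $k$ if $K^q$ does. In Section \ref{applications}, we deduce:

\begin{theo}\label{mainpb}
Assume that $X$ has pullbacks, and let $k\in\{1,2,3\}$. The morphism $p$ has level $k$ in $\CX$ if and only if $f$ is surjective on $k$-chains and, for $0\le n<k$, $p_n$ has level $k-n$ in $\Fam(X)$.
\end{theo}

\begin{rem}
Theorems \ref{knownCat} and \ref{knownCLP} follow from Theorem \ref{mainpb}. It also shows that, for $X$ with pullbacks, a morphism of families is of effective descent in $\CX$ exactly when it is so in $\Fam(X)$. Hence any characterization for general $X$ has to contain the condition on $p_0$. For descent in $\Fam(X)$, see \cite{Pre}.
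\end{rem}

\section{Nerves of Diagrams}\label{nerves}

Let $\PX=[X^\op,\Set]$, and let $\SX$ be the category of simplicial objects in $\PX$. These categories need not be locally small, which is harmless since we use only pointwise constructions. A set is regarded as a constant presheaf.

A presheaf is \textit{free} if it is a small coproduct of representables. We identify $\Fam(X)$ with the full subcategory of free presheaves. The inclusion preserves all existing limits, because $A(x)=\Fam(X)(x,A)$. We often use the fact that a morphism from a connected sieve to a coproduct of presheaves factors through exactly one summand. In particular, summands of free presheaves are free.

\begin{defi}[Covering]
A morphism $L\to P$ of $\PX$ is a \textit{covering} if, for all $r\in P(x)$ and $v:x'\to x$, the induced map from the fibre over $r$ to the fibre over $rv$ is bijective. It is \textit{trivial} if it is isomorphic over $P$ to $I\times P$ for some set $I$.
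\end{defi}

A connected sieve is simply connected if and only if all its coverings are trivial. This holds for a representable presheaf, whose category of elements has a terminal object. Since the definition refers only to fibres, we get:

\begin{lem}\label{coverings}
Coverings are closed under composition and stable under pullback. If the pullback of $L\to P$ along an epimorphism is a covering, so is $L\to P$.
\end{lem}

\begin{defi}[Nerve]
The \textit{nerve} of a diagram $\bW=(W,a)$ is the simplicial presheaf
\[
N\bW_n=\sum_{w\in W_n}a(w_0).
\]
Its elements are written $(w;v)$, with $v:x\to a(w_0)$, and a monotone map $\theta:[m]\to[n]$ acts by
$\theta^\ast(w;v)=\big(w\theta;\ a(w_0\to w_{\theta(0)})\,v\big)$.
On morphisms, $N(g,\alpha)(w;v)=(gw;\alpha_{w_0}v)$.
\end{defi}

The set $N\bW_n(x)$ is the set of morphisms $([n],x)\to\bW$. Therefore $N:\CX\to\SX$ preserves all existing limits. The component of $Np$ in degree $n$ is $p_n$.

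For a simplicial presheaf $Z$, the faces $d_1,d_0:Z_1\to Z_0$ give the source and the target of an edge. We write $\Sp_nZ=Z_1\times_{Z_0}\cdots\times_{Z_0}Z_1$ for the presheaf of paths of $n$ edges. The \textit{spine} of an $n$-simplex is its image in $\Sp_nZ$.

\begin{defi}[Admissible morphism]
A morphism $q:Z\to S$ of $\SX$ is \textit{admissible} if:
\begin{itemize}
\item[(A1)] $Z_n\to S_n\times_{\Sp_nS}\Sp_nZ$ is invertible for every $n\ge2$;
\item[(A2)] $(d_1,q):Z_1\to Z_0\times_{S_0}S_1$ is a covering, the pullback being taken along $d_1$.
\end{itemize}
\end{defi}

\begin{lem}\label{admissible}
\leavevmode
\begin{enumerate}
\item The nerve of a morphism of diagrams is admissible.
\item Admissible morphisms are closed under composition and stable under pullback.
\item If the pullback of $Z\to S$ along an epimorphism is admissible, so is $Z\to S$.
\end{enumerate}
\end{lem}
\begin{proof}
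The value of $N\bW$ at $x$ is the ordinary nerve of the comma category $x\downarrow a$. Hence $N\bW_n\cong\Sp_nN\bW$, and (A1) holds for any morphism between nerves. For $N(g,\alpha)$, the morphism in (A2) is
\[
\sum_{h\in W_1}a(h_0)\longrightarrow\sum_{w\in W_0,\ \beta\in B_1,\ \beta_0=gw}a(w).
\]
It maps each summand identically onto a summand, so it is a covering.

Condition (A1) states that a square is a pullback, and such squares paste. For a composite $Z\to Y\to S$, the morphism in (A2) factors as $Z_1\to Z_0\times_{Y_0}Y_1\to Z_0\times_{S_0}S_1$, in which the second arrow is a pullback of $Y_1\to Y_0\times_{S_0}S_1$. This gives closure under composition.

Finally, let $S'\to S$ be any morphism. The morphisms in (A1) and (A2) for $Z\times_SS'\to S'$ are the pullbacks of those for $Z\to S$ along
\[
S'_n\times_{\Sp_nS}\Sp_nZ\to S_n\times_{\Sp_nS}\Sp_nZ
\qquad\text{and}\qquad
Z_0\times_{S_0}S'_1\to Z_0\times_{S_0}S_1 .
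\]
Both are epimorphisms when $S'\to S$ is. The remaining claims follow from Lemma \ref{coverings}.
\end{proof}

\section{Extension Results}\label{extension}

In this section, $S\subseteq N\bB$ is an arbitrary simplicial subpresheaf. We have $S_n=\sum_{\sigma\in B_n}S^\sigma$ for sieves $S^\sigma\subseteq b(\sigma_0)$, so that the notation $R(\sigma,u)$ and Definition \ref{chains} make sense for $S$. If $S$ is the image of $Np$, these are the sieves of \ref{results}. A surjection $\theta:[m]\to[n]$ has a section that preserves $0$, whence
\begin{equation}\label{degenerate}
S^{\sigma\theta}=S^\sigma\qquad\text{for $\theta$ surjective.}
\end{equation}

Pulling back to $S$ and to $S_0$ gives the \textit{restriction functors}
\begin{align*}
\rho&:(\CX)/\bB\to\SX/S, & \rho\bW&=N\bW\times_{N\bB}S,\\
\rho_0&:\Fam(X)/N\bB_0\to\PX/S_0, & \rho_0A&=A\times_{N\bB_0}S_0 .
\end{align*}
Explicitly, for $(g,\alpha):\bW\to\bB$,
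\[
(\rho\bW)_n=\sum_{w\in W_n}R(w),\qquad\text{in which}\quad R(w):=R(gw,\alpha_{w_0})\subseteq a(w_0).
\]

\begin{prop}[Extension of morphisms]\label{extmor}
\leavevmode
\begin{enumerate}
\item If $\rho_0$ is faithful and all $1$-chains are inhabited, then $\rho$ is faithful.
\item If $\rho_0$ is fully faithful, all $1$-chains are connected and epic, and all $2$-chains are inhabited, then $\rho$ is fully faithful.
\end{enumerate}
\end{prop}
\begin{proof}
Consider $(g,\alpha):(W,a)\to\bB$ and $(g',\alpha'):(W',a')\to\bB$.

(1) Let $(\varphi,\pi):\bW\to\bW'$ be a morphism over $\bB$. As $\rho_0$ is faithful, $\rho(\varphi,\pi)$ determines $\pi$ and the action of $\varphi$ on objects. Given an arrow $h$ of $W$, choose $v\in R(h)$. The image of $(h;v)$ is $(\varphi h;\pi_{h_0}v)$, so $\varphi h$ is determined as well.

(2) Only fullness remains. Let $\psi:\rho\bW\to\rho\bW'$ be a morphism over $S$. Since $\rho_0$ is full, we have $\psi_0(w;v)=(\varphi w;\pi_wv)$ for objects $\varphi w$ over $gw$ and morphisms $\pi_w:a(w)\to a'(\varphi w)$ with $\alpha'_{\varphi w}\pi_w=\alpha_w$.

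Let $h:w\to w'$ be an arrow of $W$. As $R(h)$ is connected, $\psi_1$ maps it into a single summand, indexed by an arrow $\varphi h$ of $W'$ over $gh$. Compatibility with $d_1$ shows that $\varphi h$ has domain $\varphi w$ and that $\psi_1(h;v)=(\varphi h;\pi_wv)$. Compatibility with $d_0$ shows that $\varphi h$ has codomain $\varphi w'$ and that
\[
a'(\varphi h)\,\pi_w\,v=\pi_{w'}\,a(h)\,v\qquad\text{for all } v\in R(h).
\]
Both $a'(\varphi h)\pi_w$ and $\pi_{w'}a(h)$ are morphisms over $b(gw')$. They are equal, because $gh$ is epic.

A simplex of $N\bW'$ is determined by its spine. Hence
\[
\psi_n(h_1,\ldots,h_n;v)=(\varphi h_1,\ldots,\varphi h_n;\pi_wv),
\]
where $w$ is the domain of $h_1$. For a composable pair, choose $v\in R(h_1,h_2)$ and apply $d_1$ to get $\varphi(h_2h_1)=\varphi(h_2)\varphi(h_1)$. For an object $w$, the sieve $R(w)$ equals $R(\id_w)$ by \eqref{degenerate}, so it has an element. Applying $s_0$ to it gives $\varphi(\id_w)=\id_{\varphi w}$. Thus $(\varphi,\pi)$ is a morphism over $\bB$ with $\rho(\varphi,\pi)=\psi$.
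\end{proof}

\begin{theo}[Extension of diagrams]\label{extobj}
Assume that all $1$-chains are simply connected and colimiting, all $2$-chains are connected and epic, and all $3$-chains are inhabited. If $Z\to S$ is admissible and $Z_0$ is in the essential image of $\rho_0$, then $Z$ is in the essential image of $\rho$.
\end{theo}
\begin{proof}
We construct $(g,\alpha):(W,a)\to\bB$ one dimension at a time.

\textit{Objects.} We may assume that $Z_0=\rho_0A$, where $A=\sum_{w\in W_0}a(w)$ lies over $N\bB_0$ by means of $g:W_0\to B_0$ and $\alpha_w:a(w)\to b(gw)$. So $Z_0=\sum_wR(gw,\alpha_w)$.

\textit{Arrows.} By (A2), $Z_1$ is a covering of
\[
Z_0\times_{S_0}S_1=\sum_{w\in W_0,\ \beta\in B_1,\ \beta_0=gw}R(\beta,\alpha_w).
\]
Each summand is simply connected, so we can choose a trivialization $H(w,\beta)\times R(\beta,\alpha_w)$ over it. Let $W_1$ be the disjoint union of the sets $H(w,\beta)$. For $h\in H(w,\beta)$, we declare $w$ to be the domain of $h$, and we put $gh=\beta$ and $R(h)=R(\beta,\alpha_w)$. Then
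\[
Z_1=\sum_{h\in W_1}R(h),\qquad d_1(h;v)=(w;v).
\]
The face $d_0$ maps the connected sieve $R(h)$ into a single summand $a(w')$ of $A$, and we declare $w'$ to be the codomain of $h$. Since $Z\to S$ commutes with $d_0$, we have $gw'=\beta_1$, and the morphism $R(h)\to a(w')$ lies over $b(\beta_1)$. As $\beta$ is colimiting, there is a unique $a(h):a(w)\to a(w')$ such that
\begin{equation}\label{natural}
\alpha_{w'}\,a(h)=b(gh)\,\alpha_w\qquad\text{and}\qquad d_0(h;v)=(w';a(h)v).
\end{equation}

\textit{Simplices.} By (A1), an $n$-simplex of $Z$ is a simplex of $S$ together with a path of edges $(h_1;v_1),\ldots,(h_n;v_n)$ over its spine. Here $h_1,\ldots,h_n$ is a path in the graph just constructed, say with vertices $w_0,\ldots,w_n$, and $v_{i+1}=a(h_i)v_i$. The simplex of $S$ is necessarily $(\sigma;\alpha_{w_0}v_1)$, with $\sigma=(gh_1,\ldots,gh_n)$. Conversely, given such a path and $v_1\in R(\sigma,\alpha_{w_0})$, each $v_i$ belongs to $R(h_i)$, by \eqref{natural} and because $S$ is closed under faces. Therefore
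\begin{equation}\label{simplices}
Z_n=\sum_{\text{paths }(h_1,\ldots,h_n)}R\big((gh_1,\ldots,gh_n),\alpha_{w_0}\big).
\end{equation}

\textit{Identities and composites.} The summands of $Z_2$ are connected by hypothesis, and so are those of $Z_0$ by \eqref{degenerate}. Hence $s_0:Z_0\to Z_1$ and $d_1:Z_2\to Z_1$ map each summand into a single summand. Both preserve the initial vertex, so there are unique arrows $\id_w$ and $h_2h_1$ such that
\[
s_0(w;v)=(\id_w;v),\qquad d_1(h_1,h_2;v)=(h_2h_1;v)
\]
for all $v$. They have domains $w$ and $w_0$, and they lie over $\id_{gw}$ and $g(h_2)g(h_1)$. The identities $d_0s_0=\id$ and $d_0d_1=d_0d_0$ show that their codomains are $w$ and $w_2$, and that
\[
a(\id_w)\,v=v,\qquad a(h_2h_1)\,v=a(h_2)a(h_1)\,v
\]
for all $v$ in the respective sieves. By \eqref{natural}, and since $1$-chains and $2$-chains are epic, we get $a(\id_w)=\id$ and $a(h_2h_1)=a(h_2)a(h_1)$.

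\textit{Axioms.} Given an $n$-simplex $\zeta=(h_1,\ldots,h_n;v)$ and $0\le i\le j\le n$, let $h_{ij}\in W_1$ index the summand that contains the edge $(i,j)$ of $\zeta$. We have $h_{i-1,i}=h_i$. Applying the definitions to the vertex $i$ and to the $2$-simplex $(i,j,l)$ of $\zeta$, we get
\begin{equation}\label{cocycle}
h_{ii}=\id_{w_i},\qquad h_{il}=h_{jl}\,h_{ij}\qquad(i\le j\le l).
\end{equation}
Since $1$-chains and $3$-chains are inhabited, every path of length $1$ or $3$ underlies some simplex $\zeta$. For $n=1$, the equations \eqref{cocycle} are the unit laws. For $n=3$, they give $h_3(h_2h_1)=h_{03}=(h_3h_2)h_1$.

Thus $W$ is a small category, $a$ and $g$ are functors, and $\alpha$ is natural by \eqref{natural}. By \eqref{simplices}, $Z_n=(\rho\bW)_n$ over $S_n$. For $\theta:[m]\to[n]$, the simplex $\theta^\ast\zeta$ has initial vertex $(w_{\theta(0)};a(h_{0\theta(0)})v)$, and its spine is indexed by the arrows $h_{\theta(i-1)\theta(i)}$. By \eqref{cocycle}, this is also the action of $\theta$ on $\rho\bW$.
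\end{proof}

\begin{cor}\label{nervetheorem}
The functor $N:(\CX)/\bB\to\SX/N\bB$ is fully faithful. Its essential image consists of the admissible morphisms $Z\to N\bB$ such that $Z_0$ is free.
\end{cor}
\begin{proof}
Take $S=N\bB$. Then $\rho_0$ is the inclusion of the free presheaves and $R(\sigma,u)=x$, so that every chain is simply connected and colimiting. Apply Proposition \ref{extmor}, Theorem \ref{extobj} and Lemma \ref{admissible}(1).
\end{proof}

\section{Descent Data}\label{data}

We first settle the existence of pullbacks. A cospan in $X$ has a \textit{multi-pullback} in the sense of Diers \cite{Diers} precisely when its pullback in $\PX$ is free. The relation between multi-limits and limits of families is well known \cite{HT}.

\begin{prop}\label{pullbacks}
The following conditions are equivalent:
\begin{enumerate}
\item pullbacks along $p$ exist in $\CX$;
\item pullbacks along $p_0$ exist in $\Fam(X)$;
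\item for every object $e$ of $E$ and every $u:x\to b(fe)$, the presheaf $x\times_{b(fe)}c(e)$ is free.
\end{enumerate}
In particular, $\CX$ has pullbacks if and only if $X$ has multi-pullbacks.
\end{prop}
\begin{proof}
The full inclusion $\Fam(X)\to\PX$ preserves limits, and pullbacks in $\PX$ distribute over coproducts. This gives the equivalence of (2) and (3).

Assume (1), and pull back along the morphism $([0],x)\to\bB$ determined by $fe$ and $u$. In degree $0$, the nerve of this pullback is free and has $x\times_{b(fe)}c(e)$ as a summand. So (3) holds.

Assume (3), and let $\bW$ be a diagram over $\bB$. Then $N\bW\times_{N\bB}N\bE$ is free in degree $0$, and it is admissible over $N\bB$ by Lemma \ref{admissible}. By Corollary \ref{nervetheorem}, it is the nerve of a diagram over $\bB$, which is a product of $\bW$ and $\bE$ in $(\CX)/\bB$.
\end{proof}

\textit{Until the end of Section \ref{tests}, we assume that these conditions hold and that $S$ is the image of $Np$.}

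Let $q:P\to Q$ be a morphism in a category of presheaves, with image $I$. The morphisms $q$ and $P\to I$ induce the same monad on the slice over $P$. Moreover, epimorphisms of presheaves are of effective descent, as follows pointwise from the case of sets. Hence $Z\mapsto Z\times_IP$ is an equivalence between the slice over $I$ and $\Des(q)$, under which $K^q$ is the restriction to $I$. Combining this with the classical embedding argument of \cite{JT}, we get:

\begin{theo}[Descent data]\label{descentdata}
\leavevmode
\begin{enumerate}
\item Let $q:P\to Q$ be a morphism of $\Fam(X)$ along which pullbacks exist, with image $I$ in $\PX$. Then $\Des(q)$ is equivalent to the full subcategory of $\PX/I$ of the objects $Z$ such that $Z\times_IP$ is free, and $K^q$ corresponds to the restriction to $I$. In particular, $K^{p_0}$ corresponds to $\rho_0$.
\item $\Des(p)$ is equivalent to the full subcategory of $\SX/S$ of the admissible morphisms $Z\to S$ such that $Z_0\times_{S_0}N\bE_0$ is free, and $K^p$ corresponds to $\rho$.
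\end{enumerate}
\end{theo}
\begin{proof}
We prove (2). By Corollary \ref{nervetheorem}, the nerve embeds $(\CX)/\bE$ fully in $\SX/N\bE$. As it preserves pullbacks, it commutes with the monads and with the comparison functors of $p$ and $Np$. So $\Des(p)$ is equivalent to the full subcategory of $\Des(Np)\simeq\SX/S$ of those $Z$ such that $Z\times_SN\bE$ is the nerve of a diagram over $\bE$. Since $N\bE\to S$ is an epimorphism, Corollary \ref{nervetheorem} and Lemma \ref{admissible} turn this into the stated condition. The proof of (1) is the same, with the inclusion $\Fam(X)\to\PX$ in place of $N$.
\end{proof}

We use these equivalences as identifications. Thus a descent datum for $p$ is an admissible morphism $Z\to S$ such that $Z_0$ is a descent datum for $p_0$.

\begin{cor}\label{sufficiency}
The conditions in each row of Theorem \ref{main} are sufficient.
\end{cor}
\begin{proof}
The first two rows follow from Proposition \ref{extmor}. Under the conditions of the third row, $\rho$ is fully faithful for the same reason. If $Z$ is a descent datum for $p$, then $Z_0$ is in the essential image of $\rho_0$, because $p_0$ is of effective descent. By Theorem \ref{extobj}, $Z$ is in the essential image of $\rho$.
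\end{proof}

The next fact is classical for categories with pullbacks \cite{ST}. We give the proof because $\CX$ need not have all of them.

\begin{lem}\label{stability}
If $p$ has level $k$, so does its pullback $p':\bE'\to\bB'$ along any morphism $\bB'\to\bB$.
\end{lem}
\begin{proof}
Pullbacks along $p'$ exist by pasting. The image of $Np'$ is $S'=\rho\bB'$, and $N\bE'=S'\times_SN\bE$. For $Z$ over $S'$, we therefore have $Z\times_{S'}N\bE'=Z\times_SN\bE$. As $N$ is fully faithful over $\bE$, this object is the nerve of a diagram over $\bE'$ if and only if it is the nerve of a diagram over $\bE$. Hence $\Des(p')\simeq\Des(p)/K^p\bB'$, and $K^{p'}$ is the functor induced by $K^p$ on the slices over $\bB'$ and $K^p\bB'$. Passing to slices preserves each of the three levels.
\end{proof}

\section{Test Objects}\label{tests}

We now prove that the conditions of Theorem \ref{main} are necessary, starting with the one on objects.

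\begin{lem}\label{levelzero}
If $p$ has level $k$, so does $p_0$.
\end{lem}
\begin{proof}
Pulling back along the inclusion of the discrete diagram $(B_0,b)$ in $\bB$ does not change $p_0$. By Lemma \ref{stability}, we may thus assume that $B$ is discrete. By \eqref{degenerate}, $S$ is then a constant simplicial presheaf.

Regard families as discrete diagrams, and presheaves as constant simplicial presheaves. These two full embeddings carry $\rho_0$ to $\rho$, which settles the cases $k=1,2$. Let $k=3$, and let $Z_0$ be a descent datum for $p_0$. The constant simplicial presheaf on $Z_0$ is admissible over $S$, the morphisms in (A1) and (A2) being invertible. So it is isomorphic to some $\rho\bW$, and $Z_0\cong\rho_0(N\bW_0)$.
\end{proof}

\subsection{Reduction to a simplex}\label{reduction}

For $n\ge1$ and $t:x\to y$ in $X$, let $[n]_t$ be the diagram
\[
x\xrightarrow{\ \id\ }\cdots\xrightarrow{\ \id\ }x\xrightarrow{\ t\ }y
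\]
of shape $[n]$. A chain $\sigma\in B_n$ and a morphism $u:x\to b(\sigma_0)$ determine a morphism $([n],x)\to\bB$. It factors through a morphism $[n]_t\to\bB$, in which $t=b(\sigma_0\to\sigma_n)u$ and the last component is the identity of $b(\sigma_n)$. For the pullback of $p$ along either morphism, the sieve of the identity chain of $[n]$ is $R(\sigma,u)$.

By Lemma \ref{stability}, it is therefore enough to verify the conditions on $n$-chains when $\bB=[n]_t$, $\sigma$ is the identity chain and $u=\id_x$. For the three connectivity conditions, we may also take $t=\id_x$.

Assume then that $\bB=[n]_t$. By \eqref{degenerate}, $S^\sigma$ depends only on the image $J$ of $\sigma$. We denote it by $S^J$, writing for instance $S^{02}$ for $S^{\{0,2\}}$. A contravariant functor $J\mapsto Z^J\in\PX$ on the non-empty subsets of $[n]$, together with a natural morphism $Z^J\to S^J$, defines a simplicial presheaf over $S$ by
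\[
Z_m=\sum_{\sigma:[m]\to[n]}Z^{\,\mathrm{im}\,\sigma}.
\]
We need two instances of this construction.

\begin{itemize}
\renewcommand\labelitemi{--}
\item \textit{Twisting the long edge.} Assume that $t=\id_x$. Let $L\to S^{0n}$ be a covering. For each $J\supsetneq\{0,n\}$, let $\lambda_J:S^J\to L$ be a morphism over $S^{0n}$, and assume that the $\lambda_J$ are compatible with restriction. We define $Z=T(L,\lambda)$ by $Z^{0n}=L$ and $Z^J=S^J$ for all other $J$. The restrictions to $Z^{0n}$ are the $\lambda_J$, and the remaining ones are induced by those of $S$.

\item \textit{Relabelling the last vertex.} Let $z\to y$ be a morphism of $X$. For each $i<n$, let $r_i:S^{in}\to z$ be a morphism over $y$, and assume that $r_i$ and $r_j$ agree on $S^{ijn}$. We define $Z=V(r)$ by $Z^{\{n\}}=z\times_yS^{\{n\}}$ and $Z^J=S^J$ for all other $J$. The restriction from $Z^J$ to $Z^{\{n\}}$ is induced by $r_i$, for any $i\in J$ other than $n$, and the remaining ones are those of $S$.
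\end{itemize}

\begin{lem}
$T(L,\lambda)$ and $V(r)$ are descent data for $p$.
\end{lem}
\begin{proof}
A chain with image $\{0,n\}$ has exactly one edge $0\to n$ in its spine, and any other chain has none. This gives (A1) for $T(L,\lambda)$. For $V(r)$, a spine over a chain that is not constant at $n$ consists of edges of $S$, possibly followed by degenerate edges at $n$, each of which is determined by the target of the preceding edge. Over a chain constant at $n$, both sides of (A1) are $Z^{\{n\}}$. So (A1) holds for $V(r)$.

The morphism in (A2) is $L\to S^{0n}$ over the long edge of $T(L,\lambda)$, and it is invertible in all other cases. Finally, in degree $0$, the two objects are the images under $\rho_0$ of the families $(x,\ldots,x)$ and $(x,\ldots,x,z)$.
\end{proof}

\subsection{Necessity}

\begin{prop}\label{necessitylow}
If $p$ is of almost descent, all $1$-chains are inhabited. If $p$ is of descent, all $1$-chains are connected and epic, and all $2$-chains are inhabited.
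\end{prop}
\begin{proof}
We use the reduction of \ref{reduction}, and write $2$ for the set $\{0,1\}$.

Let $\bB=([1],x)$, and let $\bW$ be the diagram constant at $x$ on two parallel arrows $0\rightrightarrows1$. The morphism $\bW\to\bB$ has two sections. The sections of $\rho\bW\to S$ correspond to the morphisms $S^{01}\to2$, and $\rho$ sends the two sections to the two constant morphisms. So $S^{01}$ is non-empty if $\rho$ is faithful, and connected if $\rho$ is fully faithful.

Assume from now on that $p$ is of descent. Let $\bB=[1]_t$, and let $r,r':x\to z$ be morphisms over $y$ that agree on $S^{01}$. The diagrams $[1]_r$ and $[1]_{r'}$ lie over $\bB$ and have the same restriction to $S$. Hence some morphism $[1]_r\to[1]_{r'}$ over $\bB$ restricts to the identity. Its components are identities, as $\rho_0$ is faithful by Lemma \ref{levelzero}. Naturality gives $r=r'$, so $1$-chains are epic.

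Let $\bB=([2],x)$, and let $\bW$ be constant at $x$ on the free category generated by arrows $0\to1$, $1\to2$ and $0\to2$. The morphism $\bW\to\bB$ has exactly one section. We have $\rho\bW=T(2\times S^{02},\lambda)$, in which $\lambda$ selects the composite arrow. If $S^{012}$ were empty, both constant sections of $2\times S^{02}$ would define sections of $\rho\bW\to S$. They would be distinct, since $S^{02}$ is non-empty, and $\rho$ would not be full.
\end{proof}

\begin{prop}\label{necessityhigh}
If $p$ is of effective descent, all $1$-chains are simply connected and colimiting, all $2$-chains are connected and epic, and all $3$-chains are inhabited.
\end{prop}
\begin{proof}
Again we assume that $\bB=[n]_t$, and Proposition \ref{necessitylow} applies. Let $Z$ be one of the two test objects. By hypothesis, $Z\cong\rho\bW$ for some diagram $\bW=(W,a)$ over $\bB$. Since $\rho_0$ is fully faithful by Lemma \ref{levelzero}, we may assume that $N\bW_0$ is the family $(x,\ldots,x)$ or $(x,\ldots,x,z)$ over $N\bB_0$, and that the isomorphism is the identity in degree $0$. So $W$ has objects $0,\ldots,n$ and, for $i<j$, we have an isomorphism
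\begin{equation}\label{edges}
W(i,j)\times S^{ij}\cong Z^{ij}
\end{equation}
over $S^{ij}$. The sieve $S^{ij}$ is non-empty. Hence, whenever $Z^{ij}=S^{ij}$, there is exactly one arrow $h_{ij}:i\to j$ in $W$.

\textit{$1$-chains are simply connected.} Take $n=1$ and $t=\id_x$. Any covering $L$ of $S^{01}$ defines a test object, as there are no morphisms $\lambda_J$ to be given. By \eqref{edges}, $L$ is trivial.

\textit{$1$-chains are colimiting.} Take $n=1$, a morphism $r:S^{01}\to z$ over $y$, and $Z=V(r)$. Since \eqref{edges} commutes with $d_0$, the morphism $a(h_{01}):x\to z$, which lies over $y$, extends $r$. The extension is unique because $1$-chains are epic.

\textit{$2$-chains are epic.} Take $n=2$, and let $r_0,r_1:x\to z$ be morphisms over $y$ that agree on $S^{012}$. Their restrictions to $S^{02}$ and $S^{12}$ define $Z=V(r)$. As above, $a(h_{i2})$ agrees with $r_i$ on $S^{i2}$, and so $a(h_{i2})=r_i$. Moreover, $a(h_{01})=\id_x$, by the naturality of the transformation in $\bW\to\bB$. Since $h_{02}=h_{12}h_{01}$, we get $r_0=r_1$.

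\textit{$2$-chains are connected and $3$-chains are inhabited.} Take $n\in\{2,3\}$, $t=\id_x$ and $Z=T(2\times S^{0n},\lambda)$, so that $\lambda$ is a compatible family of morphisms $\lambda_J:S^J\to2$. We claim that all the $\lambda_J$ are constant, with a common value.

Indeed, as $S^{0n}$ is connected, the isomorphism \eqref{edges} for the long edge is induced by a bijection $W(0,n)\cong2$. For $J\supsetneq\{0,n\}$, there is exactly one chain of $W$ over the chain that enumerates $J$, and $\lambda_J$ is constant at the element corresponding to its composite. By the uniqueness of the arrows $h_{ij}$ with $(i,j)\ne(0,n)$, this composite is $h_{n-1,n}\cdots h_{01}$, whatever $J$ is. This proves the claim.

For $n=2$, the claim says that every morphism $S^{012}\to2$ is constant. As $S^{012}$ is non-empty, it is connected. For $n=3$, suppose that $S^{0123}$ is empty. Then the constant morphisms $\lambda_{013}=0$ and $\lambda_{023}=1$ form a compatible family. Since $S^{013}$ and $S^{023}$ are non-empty, this contradicts the claim.
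\end{proof}

Proposition \ref{pullbacks}, Corollary \ref{sufficiency}, Lemma \ref{levelzero} and Propositions \ref{necessitylow} and \ref{necessityhigh} together prove Theorem \ref{main}.

\section{Applications}\label{applications}

In this section, $X$ has multi-pullbacks, so that $\CX$ and $\Fam(X)$ have all pullbacks. Part of Theorem \ref{main} can then be stated in $\Fam(X)$. Since $K^{p_n}$ is the product of the functors $K^{p^\sigma}$, the morphism $p_n$ has level $k$ if and only if $p^\sigma$ has level $k$ for every $\sigma\in B_n$.

\begin{lem}\label{translation}
A chain $\sigma$ is inhabited and epic if and only if $p^\sigma$ is of almost descent in $\Fam(X)$. It is connected and colimiting if and only if $p^\sigma$ is of descent in $\Fam(X)$.
\end{lem}
\begin{proof}
Put $y=b(\sigma_0)$ and $y'=b(\sigma_n)$. Every family is a coproduct of objects of $X$. Hence, by Theorem \ref{descentdata}(1), $p^\sigma$ is of almost descent (respectively, of descent) if and only if
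\[
\Hom_y(x,A)\longrightarrow\Hom_y(R(\sigma,u),A)
\]
is injective (respectively, bijective) for all $u:x\to y$ and all free $A$ over $y$.

This condition is equivalent to the one obtained by using $\Hom_{y'}$ and free presheaves over $y'$. In one direction, $\Hom_{y'}(-,A)=\Hom_y(-,A\times_{y'}y)$, and $A\times_{y'}y$ is free. In the other, for $A$ over $y$, $\Hom_y(-,A)$ is the fibre of $\Hom_{y'}(-,A)\to\Hom_{y'}(-,y)$ over the structure morphism.

Taking $A$ representable in the condition over $y'$, we find that $\sigma$ is epic (respectively, colimiting). Taking $A=y'+y'$, we find that it is inhabited (respectively, connected). Conversely, these properties give the condition for any free $A$. Indeed, two morphisms $x\to A$ that agree on a non-empty sieve land in the same summand, and a morphism from a connected sieve lands in a single summand.
\end{proof}

\begin{cor}\label{multi}
The morphism $p$ is of effective descent if and only if:
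\begin{itemize}
\renewcommand\labelitemi{--}
\item in $\Fam(X)$, $p_0$ is of effective descent, $p_1$ is of descent and $p_2$ is of almost descent;
\item all $1$-chains are simply connected, all $2$-chains are connected and all $3$-chains are inhabited.
\end{itemize}
\end{cor}

\subsection{Categories with pullbacks}

\begin{proof}[Proof of Theorem \ref{mainpb}]
Let $R$ be a non-empty sieve on $x$, and fix $v_0\in R$. The endofunctor $v\mapsto v\times_xv_0$ of $R$ has natural transformations to the identity and to the functor constant at $v_0$. So $R$ is connected, and every functor on $R^\op$ that inverts all arrows is isomorphic to a constant one. That is, $R$ is simply connected.

Moreover, $R(\sigma,u)$ is generated by the pullbacks along $u$ of the morphisms $\gamma_{\tau_0}$ with $f\tau=\sigma$. Therefore each of the three connectivity conditions on $\sigma$ means exactly that $\sigma$ lifts along $f$. The result now follows from Theorem \ref{main} and Lemma \ref{translation}.
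\end{proof}

For extensive categories, families can be replaced by their coproducts. The decomposition of descent data used below is the one studied in \cite{Pre}.

\begin{cor}\label{extensive}
Let $X$ be an infinitary extensive category with pullbacks, and let $k\in\{1,2,3\}$. The morphism $p$ has level $k$ if and only if $f$ is surjective on $k$-chains and, for all $n<k$ and $\sigma\in B_n$, the morphism
\begin{equation}\label{sum}
\sum_{\tau\in E_n,\ f\tau=\sigma}c(\tau_0)\longrightarrow b(\sigma_0)
\end{equation}
has level $k-n$ in $X$, the coproduct being taken in $X$.
\end{cor}
\begin{proof}
By Theorem \ref{mainpb}, it suffices to show that a non-empty family $q=(c_i\to y)_{i\in I}$ has the same levels in $\Fam(X)$ as $\sum_ic_i\to y$ has in $X$. Let $K:X/y\to\mathcal{D}$ be the comparison functor into the usual category of descent data for the family, whose objects have one member over each $c_i$. By extensivity, $K$ is equivalent to the comparison functor of $\sum_ic_i\to y$.

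The functor $\Fam(X)\to\Set$ that takes the index set preserves pullbacks. So the index set of a descent datum for $q$ is a descent datum for the surjection $I\to1$, and hence has the form $I\times J$. This decomposes the datum as a $J$-indexed coproduct of objects of $\mathcal{D}$, and a morphism of descent data sends each summand into a single summand. Thus $K^q$ is equivalent to $\Fam(K):\Fam(X/y)\to\Fam(\mathcal{D})$, which has the same levels as $K$.
\end{proof}

\begin{cor}
Let $X$ be a Grothendieck topos. The morphism $p$ is of effective descent in $\CX$ if and only if $f$ is surjective on $3$-chains and \eqref{sum} is an epimorphism for every $2$-chain $\sigma$.
\end{cor}
\begin{proof}
In a topos, each level characterizes the epimorphisms. By \eqref{degenerate}, the condition for $2$-chains implies the ones for shorter chains.
\end{proof}

For $X=\Set$, this means that $f$ lifts composable triples and that the induced functor between the categories of elements lifts composable pairs. For $X=\Top$, Corollary \ref{extensive} asks, besides the lifting of triples, that \eqref{sum} be surjective for $n=2$, a pullback-stable quotient map for $n=1$, and a map of the kind characterized by Reiterman and Tholen \cite{RT} for $n=0$.

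\begin{rem}
None of the four conditions for effective descent in Theorem \ref{mainpb} can be omitted. Take $X=\Cat$, where level $k$ means surjectivity on $k$-chains, by Theorem \ref{mainpb} for the terminal category. The coproduct of the proper faces of $[k+1]$ maps onto the $k$-chains of $[k+1]$ but not onto its $(k+1)$-chains, so the levels are distinct. For a functor $q:z\to x$, consider
\[
p:\ ([n],z)+\sum_{\emptyset\ne J\subsetneq[n]}(J,x)\longrightarrow([n],x).
\]
The morphism \eqref{sum} is $q$ if $\sigma$ is surjective, and a split epimorphism otherwise. For $n\le2$, it follows that $p$ is of effective descent if and only if $q$ has level $3-n$. If $q$ is surjective on $(2-n)$-chains but not on $(3-n)$-chains, only the condition on $p_n$ fails. For $n=3$, removing the summand $([3],z)$ gives a morphism for which only the lifting of $3$-chains fails.
\end{rem}

\subsection{The Galois obstruction}

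When $X$ lacks pullbacks, simple connectedness is a real restriction. In the language of categorical Galois theory \cite{BJ}, it excludes non-trivial coverings split by pullbacks of the morphisms $p^\beta$. We compute it in a basic case.

Let $G$ be a group, and let $X$ be the category of (non-empty) transitive $G$-sets. Then $\Fam(X)$ is equivalent to the topos of $G$-sets, and so $\CX$ has pullbacks. For $\beta\in B_1$ and $\xi\in b(\beta_0)$, we denote by $\Phi(\beta,\xi)$ the fibre of the $G$-map $p^\beta$ over $\xi$. The stabilizer $G_\xi$ acts on it.

\begin{theo}\label{orbits}
Let $X$ be the category of transitive $G$-sets. The morphism $p$ is of descent if and only if $f$ is surjective on $2$-chains. It is of effective descent if and only if:
\begin{itemize}
\renewcommand\labelitemi{--}
\item $f$ is surjective on $3$-chains;
\item for all $\beta\in B_1$, $\xi\in b(\beta_0)$ and $g\in G_\xi$, the lengths of the finite cycles of $g$ on $\Phi(\beta,\xi)$ have greatest common divisor $1$.
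\end{itemize}
\end{theo}
\begin{proof}
A chain that does not lift is not inhabited. If $\sigma$ lifts, then $p^\sigma$ is a surjection of $G$-sets, hence of effective descent in $\Fam(X)$, and $\sigma$ is connected and colimiting by Lemma \ref{translation}. By Theorem \ref{main}, it remains to decide when an arrow $\beta$ that lifts is simply connected.

Up to isomorphism, a morphism $u:x\to b(\beta_0)$ is given by a point $\xi$ and a subgroup $H\le G_\xi$, with $x=G/H$. Let $q:C\to x$ be the pullback of $p^\beta$ along $u$. Its image in $\PX$ is $R(\beta,u)$. By Lemma \ref{coverings}, the coverings of $R(\beta,u)$ are the presheaves over it whose pullback to each orbit of $C$ is a covering, necessarily trivial. By Theorem \ref{descentdata}(1), they are descent data for $q$. Since $q$ is of effective descent, they correspond to the $G$-sets over $x$ that become trivial over each orbit of $C$.

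Identify $G$-sets over $G/H$ with $H$-sets, so that $C$ becomes $\Phi(\beta,\xi)$. An $H$-set becomes trivial over the orbit of a point $\phi$ if and only if the stabilizer $H_\phi$ acts trivially on it. The coverings of $R(\beta,u)$ are therefore the $H/H'$-sets, where $H'$ is the normal subgroup generated by all the $H_\phi$, and the trivial coverings are the trivial actions. So $R(\beta,u)$ is simply connected if and only if $H=H'$.

If this equality holds for all cyclic subgroups of $G_\xi$, it holds for all subgroups. For $H=\langle g\rangle$, the stabilizer of a point on a cycle of finite length $\ell$ is $\langle g^\ell\rangle$, and it is trivial on an infinite cycle. Hence $H'=\langle g^d\rangle$, where $d$ is the greatest common divisor in the statement, taken to be $0$ if there is no finite cycle. If $g$ has finite order, $d$ divides this order. In all cases, $H=H'$ if and only if $d=1$.
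\end{proof}

Fein, Kantor and Schacher \cite{FKS} proved that every finite transitive permutation group of degree greater than one contains an element of prime-power order without fixed points. With this result, we get:

\begin{cor}
Let $X$ be the category of transitive $G$-sets.
\begin{enumerate}
\item If $H$ is a proper subgroup of finite index, then $([0],G/H)\to([0],G/G)$ is of descent but not of effective descent in $\CX$.
\item If $G$ is finite and non-trivial, the morphism to $([0],G/G)$ from the discrete diagram of all $G/P$, with $P$ a Sylow subgroup, is of effective descent in $\CX$.
\end{enumerate}
\end{cor}
\begin{proof}
In (1), some $g\in G$ acts on $G/H$ without fixed points, as a permutation whose order is a power of a prime. That prime divides all its cycle lengths. In (2), the cycle lengths of any $g$ on $G/P$ add up to $[G:P]$, and these indices have greatest common divisor $1$. Both claims now follow from Theorem \ref{orbits}.
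\end{proof}

In the first example, $f$ is an isomorphism and every $p_n$ is of effective descent in $\Fam(X)$. So, even when $\CX$ has all pullbacks, its effective descent morphisms cannot in general be recognized from the descent properties of $f$ and of the morphisms $p_n$ alone.

\end{document}
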